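\documentclass[preprint,eqsecnum,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\kBT}{k_{\rm B}T}
\newcommand{\cT}{{\cal T}}

\begin{document}
\title{Rigorous Theory of Step Bunching on Vicinal Surfaces with Adsorption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that adsorption causes step bunching in the restricted solid-on-solid model coupled with the Ising model. For any attraction between adsorbates, however weak, the surface gradient jumps from $0$ to $1$ at the facet edge once kinks are rare enough. In another explicit range of parameters the gradient and the coverage jump together. There we find the limiting gradient of the quasi-facet exactly, and it takes all values between $0$ and $1$. The proofs rest on a chessboard-type bound that remains valid in the Andreev field.
\end{abstract}
\maketitle

\section{Introduction}

A crystal surface cut at a small angle from a facet carries a train of steps. As long as the steps keep apart, the free energy per projected area depends on the surface gradient $p$ through the Gruber-Mullins-Pokrovsky-Talapov law \cite{gmpt},
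\begin{equation}
f(p)=f(0)+\gamma|p|+B|p|^3+\cdots ,\qquad B>0,
\end{equation}
and the facet joins the rounded part of the crystal smoothly. It may happen instead that $f$ is linear on a whole interval,
\begin{equation}
f(p)=f(0)+\eta_c|p|\qquad (|p|\le p_c). \label{sharp}
\end{equation}
Then $p$ jumps from $0$ to $p_c$ when the Andreev field $\eta=\partial f/\partial p$ \cite{andreev} passes $\eta_c$. The facet edge is sharp, and a surface with $0<p<p_c$ separates into terraces and step bunches.

Akutsu, Akutsu and Yamamoto \cite{aay} found such a jump numerically, for one set of couplings, in a restricted solid-on-solid (RSOS) model coupled with an Ising model of adsorbates. They called the side of the bunch a ``quasi-facet'', and attributed the bunching to an attraction carried by fluctuations of the adsorbates. The numerical study was continued for this model \cite{aay03} and for a model of sticky steps \cite{sticky}. Faceting is also described by a phenomenological construction with two crossing free energy curves \cite{williams}, and by exact solutions of special surface models \cite{exact}. Coexistence of two gradient phases, both of zero tilt, was proved for a continuous model in \cite{bk07}.

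To our knowledge, (\ref{sharp}) has not been proved for the RSOS-Ising model, and neither its range of validity nor $p_c$ has been derived. There are two obstacles. A quasi-facet is expected to be gapless, so Pirogov-Sinai theory does not apply to it. Also, the Andreev field spoils reflection positivity in the direction of the tilt, which the chessboard estimate \cite{fils} requires.

In the present article we remove the second obstacle (Sec.~\ref{s:bound}), and this lets us avoid the first. We prove complete bunching, $p_c=1$, for arbitrarily weak attraction between adsorbates (Sec.~\ref{s:complete}). We prove a simultaneous jump of gradient and coverage under a condition that includes the couplings of \cite{aay} at low temperature (Sec.~\ref{s:edge}). Finally we locate the low-temperature threshold of complete bunching and obtain the gradient of the quasi-facet (Sec.~\ref{s:quasi}).

\section{THE MODEL AND ITS EQUILIBRIUM STATES}

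Each site of the square lattice has an integer height $h$. Each bond $b$ has a height difference $\Delta h_b\in\{0,\pm1\}$ and a spin $\sigma_b=\pm1$, where $+1$ means that an atom is adsorbed. The Hamiltonian of \cite{aay} is
\begin{equation}
{\cal H}=\sum_b\epsilon(1-\alpha\sigma_b)|\Delta h_b|-J\sum_{\langle b,b'\rangle}\sigma_b\sigma_{b'}-H\sum_b\sigma_b-\eta\sum_{b\ {\rm horizontal}}\Delta h_b .
\end{equation}
Here $\langle b,b'\rangle$ runs over perpendicular bonds with a common site, so the spins form a rotated square lattice. We take $\epsilon>0$, $J>0$ and $0<\alpha<1$. Reversing all spins covers $-1<\alpha<0$, and reversing all heights lets us assume $\eta\ge0$. With $\beta=1/\kBT$ we put
\begin{equation}
K=\beta J,\qquad g=\beta\alpha\epsilon,\qquad \epsilon_+=\epsilon(1-\alpha),\qquad t=e^{-\beta\epsilon_+}.
\end{equation}
Thus $t$ is the weight of a kink on a covered surface.

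Denote the pairs (height difference, spin) on the bottom, top, left and right of a plaquette by $a=(u,\sigma)$, $a'=(u',\sigma')$, $c=(v,\tau)$ and $c'=(v',\tau')$. The $304$ allowed states satisfy $u+v'=v+u'$. Their weight is
\begin{equation}
W(a,a';c,c')=e^{K(\sigma+\sigma')(\tau+\tau')+\beta\eta(u+u')/2}\,[w(a)w(a')w(c)w(c')]^{1/2},
\end{equation}
where $w(u,\sigma)=\exp[-(\beta\epsilon-g\sigma)|u|+\beta H\sigma]$. All other states have $W=0$. With $\bar c=(-v,\tau)$,
\begin{equation}
W(a,a';c,c')=W(a',a;\bar c,\bar c')=W(a,a';\bar c',\bar c)=W(a',a;c',c). \label{sym}
\end{equation}
These identities express the reflection $y\to-y$, the reflection $x\to-x$ combined with $h\to-h$, and their product.

Let $Z_{L,L'}$ be the partition function with the bond variables periodic on an $L\times L'$ torus, $L$ and $L'$ even. We write
\begin{equation}
\psi(\eta,H)=\ln\Lambda=\lim_{L,L'\to\infty}\frac{\ln Z_{L,L'}}{LL'},\qquad f(p)=\sup_\eta\,[\eta p-\kBT\,\psi].
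\end{equation}
Sec.~\ref{s:bound} shows that the limit exists and is the same for free boundaries. It is convex and even in $\eta$, and $p(\eta)=\partial\psi/\partial(\beta\eta)$. We let $\eta_c$ be the largest $\eta$ with $\psi(\eta,H)=\psi(0,H)$, and $p_c=p(\eta_c+0)$. Then (\ref{sharp}) holds, and the issue is whether $p_c>0$.

An \emph{equilibrium state} is a translation-invariant measure $\mu$ on the bond variables that maximizes $S(\mu)+\mu(\ln W)$, where $S$ is the entropy per plaquette. We use the following standard facts \cite{ruelle}. The maximum is attained and equals $\psi$. Ergodic components of equilibrium states are equilibrium states, and so are their limits under converging parameters. Write $p(\mu)$ for the mean of $u$, $M(\mu)$ for the mean spin, and $\Theta=(1+M)/2$ for the coverage. An equilibrium state at $(\eta,H)$ satisfies
\begin{equation}
\psi(\eta',H')\ge\psi(\eta,H)+\beta(\eta'-\eta)p(\mu)+2\beta(H'-H)M(\mu). \label{tangent}
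\end{equation}
If $\mu$ is ergodic, then almost surely
\begin{equation}
[h(N,0)-h(0,0)]/N\to p(\mu). \label{birkhoff}
\end{equation}
Indeed, the limit exists by the ergodic theorem, and it is the same on all rows because $|\Delta h|\le1$.

For $n=0,1$, let $\psi_n(H)$ be the pressure per plaquette of the Ising model with field $\beta H+ng$ on horizontal bonds and $\beta H$ on vertical bonds. For $t\le1/64$,
\begin{equation}
\psi_0(H)\le\psi(0,H)\le\psi_0(H)+2(32t)^4. \label{flat}
\end{equation}
The lower bound comes from the flat surface. For the upper bound, note that at $\eta=0$ each bond with $\Delta h\ne0$ has two possible signs and costs a factor at most $t$. No plaquette has exactly one such bond, so their dual edges form connected sets of at least four edges. At most $16^k$ connected sets of $k$ edges contain a given point. Hence $\psi-\psi_0\le\sum_{k\ge4}(32t)^k$.

\section{CHESSBOARD-TYPE BOUND FOR THE TILTED SURFACE}\label{s:bound}

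By a \emph{wall} we mean two horizontally adjacent plaquettes with $v=0$ on their three vertical bonds, $u=0$ in one plaquette and $u=1$ in the other. In specifying a wall we also specify which of the two has $u=1$.

Consider a periodic column of $L'$ plaquettes with $v=0$ and $u=n$ throughout. Summing its weight over the spins on the horizontal bonds gives a symmetric matrix $V_n$, indexed by the spins on the two sides. With $\|\cdot\|$ the Euclidean operator norm, we define
\begin{equation}
\zeta_{L'}=\frac{\|V_0V_1\|}{\|V_0\|\,\|V_1\|},\qquad \zeta=\limsup_{L'\to\infty}\zeta_{L'}^{1/L'}\le1 .
\end{equation}
Scalar factors cancel, so $\zeta$ is a pure Ising quantity that depends only on $K$, $g$ and $\beta H$.

\medskip\noindent{\bf Theorem 1.} {\it Let $A$ be the event that each plaquette $q$ of a finite set $Q$ is in a prescribed state $\omega_q$, and that $k$ specified walls are present. Suppose that the walls have no plaquette in common with each other or with $Q$. Then, for all values of the parameters, every equilibrium state satisfies}
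\begin{equation}
\mu(A)\le z(A):=\zeta^k\prod_{q\in Q}\frac{W(\omega_q)}{\Lambda}. \label{chess}
\end{equation}

This has the form of the chessboard estimate \cite{fils}, whose extension to general equilibrium states was studied in \cite{bk06}. The use of a symmetric transfer matrix to bound a free energy from both sides is familiar from \cite{calkin}. Here only the transfer matrix along the steps is symmetric. The last identity in (\ref{sym}) takes the place of the missing reflection positivity.

\subsection{Segments of a row}

Let $\cT_\ell(c,c')$ be the transfer matrix of a row of $\ell$ plaquettes with end values $c$ and $c'$. It is a nonnegative matrix of order $6^\ell$. The periodic transfer matrix $\cT_L=\sum_c\cT_L(c,c)$ is symmetric by (\ref{sym}), so
\begin{equation}
\|\cT_L\|^{L'}\le Z_{L,L'}\le6^L\|\cT_L\|^{L'}. \label{torus}
\end{equation}
Put $\nu_\ell(c,c')=\|\cT_\ell(c,c')\|$, and let $\nu_\ell^*$ be the largest of these numbers. Summing over the variable at a junction gives $\nu_{\ell+\ell'}\le\nu_\ell\nu_{\ell'}$ entrywise, where the right side is a product of $6\times6$ matrices. Hence $\nu^*_{\ell+\ell'}\le6\nu^*_\ell\nu^*_{\ell'}$, and $\Lambda=\lim(\nu_\ell^*)^{1/\ell}$ exists.

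By the last identity in (\ref{sym}), $\cT_\ell(c',c)$ is the transpose of $\cT_\ell(c,c')$ with the order of the sites reversed. The two matrices therefore have the same norm. Moreover
\[
\cT_{2\ell}\ge\cT_{2\ell}(c,c)\ge\cT_\ell(c,c')\otimes\cT_\ell(c',c)
\]
entrywise, and the norm is monotone on nonnegative matrices. Thus $\nu^*_{2\ell}\ge(\nu_\ell^*)^2$ and $(\nu_\ell^*)^2\le\|\cT_{2\ell}\|\le6\nu_{2\ell}^*$. The second statement and (\ref{torus}) identify $\Lambda$ with the limit for the torus. Iterating the first statement, and iterating $\nu_{\ell+\ell'}\le\nu_\ell\nu_{\ell'}$, we obtain
\begin{equation}
\nu_\ell(c,c')\le\Lambda^\ell\le\mbox{spectral radius of }\nu_\ell . \label{norm}
\end{equation}
In particular $W\le\Lambda$ for every state of a plaquette, and $\|\cT_L\|\le6\Lambda^L$.

\subsection{Segments containing walls}

Let $Y$ be $\cT_\ell(c,c')$ restricted to the configurations that contain $k$ specified disjoint walls. We claim that
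\begin{equation}
\|Y\|\le\zeta^k\Lambda^\ell. \label{wallnorm}
\end{equation}

First let $R$ be the periodic matrix $\cT_L$ restricted in this way, with $k'\ge1$ walls. It is symmetric, so $\|R\|^{L'}\le{\rm Tr}\,R^{L'}$. This trace is a partition function with $k'$ straight vertical lines of walls. We evaluate it by transferring in the $x$ direction, on the $2^{L'}$-dimensional space of the spins of a column with $v=0$. Each line of walls contributes $V_0V_1$ or $V_1V_0$. A strip of width $j$ between two lines contributes a matrix $G_j$, with $G_0$ the identity.

The matrix $G_j$ is symmetric by the second reflection in (\ref{sym}), because $v=0$ on both sides of the strip. Therefore
\[
\|G_j\|^{2r}\le{\rm Tr}\,G_j^{2r}\le Z_{2rj,L'}\le6^{2rj}(6\Lambda^{2rj})^{L'}.
\]
Letting $r\to\infty$ gives $\|G_j\|\le(6\Lambda^{L'})^j$. Since $V_n\le G_1$ entrywise, also $\|V_n\|\le6\Lambda^{L'}$. Hence
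\[
\|R\|^{L'}\le2^{L'}\zeta_{L'}^{k'}(6\Lambda^{L'})^L,
\]
and $L'\to\infty$ gives $\|R\|\le2\zeta^{k'}\Lambda^L$.

Now rotate the segment $Y$ by $180^\circ$, using the last identity in (\ref{sym}). The rotated segment runs from $c'$ to $c$, contains $k$ walls, and has the same norm. A ring made of $r$ copies of each, in alternation, is bounded entrywise by a matrix $R$ with $L=2r\ell$ and $k'=2rk$. So $\|Y\|^{2r}\le2(\zeta^k\Lambda^\ell)^{2r}$, and $r\to\infty$ proves (\ref{wallnorm}). For $k=0$ it is (\ref{norm}).

\subsection{Passage to equilibrium states}

Take a free box of $N\times N$ plaquettes that contains the event $A$, and let $W_N$ be the product of the plaquette weights. Fix the $2N$ bond variables on the left and right sides. The transfer matrix of each row, restricted to $A$, is then zero or a tensor product of two kinds of factor. These are segments of type $Y$, and matrices with a single nonzero entry $W(\omega_q)$. Multiplying the norms of all rows, we get
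\begin{equation}
\sum_{\omega\in A}W_N(\omega)\le6^{3N}z(A)\Lambda^{N^2}. \label{box}
\end{equation}
With no restriction, this shows that free and periodic boundaries give the same $\psi$.

Suppose that $A$ fits in a square of side $d$. Place $n=\lfloor N/d\rfloor^2$ translates $A_i$ in disjoint squares of the box. Any intersection of them is empty or an event of the same kind, and $z$ is multiplicative. For $\lambda>0$ and $U=W_N\prod_i(1+\lambda1_{A_i})$, (\ref{box}) therefore gives
\[
\sum_\omega U(\omega)\le6^{3N}\Lambda^{N^2}[1+\lambda z(A)]^n .
\]
By Jensen's inequality, the entropy of $\mu$ in the box plus $\mu(\ln U)$ is at most $\ln\sum_\omega U(\omega)$. We divide by $N^2$, let $N\to\infty$, and use $S(\mu)+\mu(\ln W)=\ln\Lambda$. The result is
\[
\mu(A)\ln(1+\lambda)\le\ln[1+\lambda z(A)].
\]
Letting $\lambda\to0$ proves Theorem 1.

We shall combine this with the usual Peierls argument, in the following form.

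\medskip\noindent{\bf Lemma.} {\it Let the points of $\mathbb Z^2$ be good or bad at random. Suppose that any $k$ given points are all bad with probability at most $\theta^k$, where $\theta\le1/100$. Then there is almost surely at most one infinite nearest-neighbor cluster of good points, and a given point lies in it with probability at least $1-2\theta$.}

\medskip
A path of $k$ distinct bad points, with diagonal steps allowed, starts at a given point with probability at most $(8\theta)^k$. So there is no infinite bad path, as would be needed to separate two infinite good clusters. A finite good cluster is surrounded by a bad circuit. For the cluster of a given point this has probability at most $\sum_{k\ge4}k(8\theta)^k<\theta$, which proves the Lemma.

\section{COMPLETE BUNCHING BY WEAK LATERAL ATTRACTION}\label{s:complete}

We find that any $J>0$ gives a wall a positive tension, and that the steps condense completely when this tension dominates the kink weight.

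\medskip\noindent{\bf Theorem 2.} {\it For all $J>0$ and all $H$, with $g_1=\min(g,1)$,}
\begin{equation}
\ln\frac1\zeta\ \ge\ \frac{g_1^2\sinh^22K}{8\cosh^2(6K+2\beta|H|+2)\cosh^2(4K+\beta|H|)}\ >0. \label{tension}
\end{equation}
{\it There is an absolute constant $c_0>0$ such that, whenever}
\begin{equation}
t\le c_0(1-\zeta), \label{criterion}
\end{equation}
{\it every ergodic equilibrium state has gradient $0$ or $\pm1$. In that case $p_c=1$ and}
\begin{equation}
\eta_c=\epsilon-\kBT\,[\psi_1(H)-\psi_0(H)+O(t^4)]>0. \label{etac}
\end{equation}

\subsection{The wall tension}

Consider the Ising model on a $4r\times L'$ torus, and label the columns of horizontal bonds periodically by $0110\,0110\ldots$. To the field $\beta H$ add $g'$ on the bonds labeled $1$ and $g''$ on those labeled $0$. Let $E(g',g'')$ be the logarithm of the partition function. A translation by two columns gives $E(g,0)=E(0,g)$, so
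\begin{equation}
E(g,g)+E(0,0)-2E(g,0)=\int_0^g\!\!\int_0^g\sum_{i,j}{\rm Cov}(\sigma_i,\sigma_j)\,dg'dg'', \label{cov}
\end{equation}
where $i$ has label $1$ and $j$ has label $0$. All the covariances are nonnegative by the FKG inequality \cite{fkg}. We keep only the range $g',g''\le g_1$ and the $2rL'$ pairs $i,j$ that are adjacent in a row.

Such a pair has a common Ising neighbor $\tau$. Condition on all spins except $\sigma_i$, $\sigma_j$ and $\tau$. The conditional means of $\sigma_i$ and $\sigma_j$ are increasing functions of the other spins. By FKG again, the covariance is therefore at least the average conditional covariance.

Given $\tau$ as well, $\sigma_i$ and $\sigma_j$ are independent. The mean of $\sigma_i$ is $\tanh(k_i+K\tau)$, with $|k_i|\le3K+\beta|H|+1$. So the conditional covariance equals $\frac14D_iD_j{\rm Var}(\tau)$, where
\[
D_i=\tanh(k_i+K)-\tanh(k_i-K)\ge\frac{\sinh2K}{\cosh(6K+2\beta|H|+2)}.
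\]
Also ${\rm Var}(\tau)\ge\cosh^{-2}(4K+\beta|H|)$. If $\delta$ denotes the bound in (\ref{tension}), then (\ref{cov}) is at least $4rL'\delta$.

With the scalar factors removed from $V_n$, the three partition functions in (\ref{cov}) are ${\rm Tr}\,V_1^{4r}$, ${\rm Tr}\,V_0^{4r}$ and ${\rm Tr}\,(V_0V_1V_1V_0)^r$. Dividing by $4r$ and letting $r\to\infty$ gives $-\ln\zeta_{L'}\ge L'\delta$, which proves (\ref{tension}).

\subsection{Exclusion of intermediate gradients}

Let $\eta\ge0$. Call a bond a \emph{defect} if it is vertical with $v\ne0$, or horizontal with $u=-1$. A plaquette containing a defect satisfies
\begin{equation}
W\le t^{1/2}\Lambda. \label{defect}
\end{equation}
To see this, replace the height difference of each defect by $0$ in the formula for $W$, ignoring the constraint. Each replacement multiplies the expression by at least $t^{-1/2}$. What remains has $v=v'=0$. It equals $[W(a,a;c,c')W(a',a';c,c')]^{1/2}$ in the new variables, and this is at most $\Lambda$.

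Put $m=\lceil40/(1-\zeta)\rceil$. Let the block $(i,j)$ consist of the plaquettes in columns $i,i+1$ and rows $jm,\ldots,(j+1)m-1$. If none of its $5m+2$ bonds is a defect, then $u$ is constant in each column and equals $0$ or $1$. We call the block \emph{good, of type $n$}, if it has no defect and $u=n$ in both columns.

A bad block either contains a defect or is a stack of $m$ walls. In the first case we specify the defect and the states of its two plaquettes, and this event has $z\le t$ by (\ref{defect}). In the second case there are two possible events, each with $z=\zeta^m$. The sum of $z$ over all these events is at most
\[
\theta_0=304^2(5m+2)t+2\zeta^m .
\]
Under (\ref{criterion}) with $c_0=10^{-24}$ we have $\theta_0<10^{-16}$.

Distinct blocks with the same $i$ modulo $4$ and the same $j$ modulo $2$ involve disjoint plaquettes. Any $k$ blocks include $k/8$ from one such class. By Theorem 1 they are all bad with probability at most $\theta_0^{k/8}$, so the Lemma applies with $\theta=1/100$.

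Neighboring good blocks share a horizontal bond and so have the same type $n$. On the infinite cluster $h(x,y)-nx$ is constant. The blocks $(0,0)$ and $(N,0)$ both belong to that cluster with probability at least $0.96$. On this event $h(N,0)-h(0,0)$ is $0$ or $N$. By (\ref{birkhoff}), an ergodic equilibrium state has $p(\mu)=0$ or $1$.

Consequently $\psi(\eta,H)=\psi(0,H)+\beta\max(0,\eta-\eta_c)$ for $\eta\ge0$. Here $\eta_c$ is finite, because the surface $h=x$ gives $\psi\ge\beta(\eta-\epsilon)+\psi_1$.

For $\eta>\eta_c$ we have $u=1$ almost surely, so $v$ is constant along each row. By (\ref{chess}) and (\ref{defect}), $k$ given plaquettes all contain a defect with probability at most $(304\,t^{1/2})^k$. Hence $v=0$ almost surely, and $\psi=\beta(\eta-\epsilon)+\psi_1$. Together with (\ref{flat}) and $\psi_1-\psi_0\le g<\beta\epsilon$, this proves (\ref{etac}) and completes Theorem 2.

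For fixed $K>0$, $g>0$ and $\beta H$, condition (\ref{criterion}) holds for all large $\beta\epsilon$. The adsorbed layer may be ordered, critical or disordered. Thus the fluctuation mechanism proposed in \cite{aay} does produce bunching, with no phase transition of the layer itself. Lateral interaction is also necessary. At $J=0$ the spins can be summed out, leaving an ordinary RSOS model \cite{langmuir}, whose free energy is strictly convex in the interior of its range of gradients \cite{sheffield}.

\section{SIMULTANEOUS JUMP OF GRADIENT AND COVERAGE}\label{s:edge}

For small negative $H$ the terraces are bare, while a bunch gains energy by being covered. We find a sharp edge in this regime without any information on the structure of the bunch.

\medskip\noindent{\bf Theorem 3.} {\it Suppose that $t\le1/64$, $\beta H<-2(32t)^4$ and}
\begin{equation}
\theta:=304\exp[4\beta|H|-\min(4K,2g)]\le1/100. \label{theta}
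\end{equation}
{\it Then $\eta_c>0$ and $p_c>0$. Every equilibrium state has $p=0$ and $\Theta\le2\theta$ if $|\eta|<\eta_c$, and has $\Theta\ge1-2\theta$ if $|\eta|>\eta_c$.}

\medskip
Call a plaquette \emph{covered} if its four spins are $+1$. Call it \emph{bare} if its four spins are $-1$ and its four height differences vanish. All other plaquettes are bad.

Compare a bad state with the covered state that has the same height differences, whose weight is at most $\Lambda$. The field $H$ favors the bad state by at most $e^{4\beta|H|}$, and the coupling $g$ never favors it. If its spins are mixed, it loses at least $e^{-4K}$. If they are all $-1$, at least two height differences are nonzero, and it loses at least $e^{-2g}$. The sum of $W/\Lambda$ over the bad states is therefore at most $\theta$, for every $\eta$.

By Theorem 1 the Lemma applies to the plaquettes. Neighboring good plaquettes share a spin, so the infinite cluster is entirely bare or entirely covered. An ergodic equilibrium state is thus of one of two kinds:
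\begin{equation}
\mbox{bare: }\ \Theta\le2\theta\ \mbox{ and }\ p=0;\qquad\qquad\mbox{covered: }\ \Theta\ge1-2\theta. \label{gap}
\end{equation}
The statement $p=0$ follows from (\ref{birkhoff}) as before, since $h$ is constant on a bare cluster.

No equilibrium state at $\eta=0$ has $\Theta\ge1-2\theta$. Such a state would have $M\ge1/2$, and (\ref{tangent}) would give
\[
\psi(0,0)\ge\psi(0,H)+\beta|H|\ge\psi_0(0)+\beta|H|.
\]
Here we used $\psi(0,H)\ge\psi_0(H)\ge\psi_0(0)$. This contradicts (\ref{flat}).

Any equilibrium state with $p(\mu)=0$ at a field $|\eta|\le\eta_c$ is also an equilibrium state at $\eta=0$, because neither $\mu(\ln W)$ nor $\psi$ changes. This proves the assertion for $|\eta|<\eta_c$.

For $\eta>\eta_c$, convexity forces $p(\mu)>0$, so every ergodic equilibrium state is covered. Letting $\eta\downarrow\eta_c$, we obtain an equilibrium state at $\eta_c$ with gradient $p_c$ and $\Theta\ge1-2\theta$. If $p_c$ or $\eta_c$ were zero, this would be an equilibrium state at $\eta=0$, which we have excluded. Theorem 3 follows.

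For the couplings of \cite{aay}, namely $\alpha=0.5$, $J=0.15\epsilon$ and $H=-0.01\epsilon$, we have $\theta=304\,e^{-0.56\beta\epsilon}$. All the hypotheses then hold for $\kBT\le0.05\epsilon$.

\section{GRADIENT OF THE QUASI-FACET}\label{s:quasi}

We now fix $\epsilon$, $\alpha$ and $J$, and let $T\to0$. The size of the jump is then determined as follows.

\medskip\noindent{\bf Theorem 4.} {\it (a) Let $H$ be fixed. If $-\min(\alpha\epsilon/2,4J)<H<0$, or if $16J+6|H|<\epsilon_+$, then $p_c=1$ at all sufficiently low temperatures.

(b) Let $H\ge0$ be fixed. If $16J+6H>\epsilon_+$, the largest jump of $p(\eta)$ tends to zero.

(c) Let $16J>\epsilon_+$, and let $H<0$ vary with $T$ so that $2\beta|H|e^{\beta\epsilon_+}\to X\in(0,\infty)$. Then the edge is sharp at low temperature, and $p_c\to p_*$. Here $p_*=1$ for $X\ge1$, while for $X<1$ it is the unique root in $(0,1)$ of}
\begin{equation}
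\frac{\sin\pi p_*}{\pi}-p_*\cos\pi p_*=X. \label{law}
\end{equation}
{\it Every ergodic equilibrium state at $\eta_c$ has gradient either $0$ or $p_*+o(1)$. At $\eta=\eta_c+\kappa t\,\kBT$, with $\kappa>0$ fixed, the gradient converges to the value $p\in[0,1]$ given by}
\begin{equation}
\cos\pi p=\max(-1,\ \cos\pi p_*-\kappa/2). \label{beyond}
\end{equation}

\subsection{Complete bunching}

If $16J+6|H|<\epsilon_+$, then (\ref{tension}) bounds $1-\zeta$ below by a constant times $e^{-\beta(16J+6|H|)}$. This is much larger than $t$, so Theorem 2 applies.

Next let $-\min(\alpha\epsilon/2,4J)<H<0$. Up to a constant, a plaquette with $u=u'=n$ and $v=v'=0$ has energy
\[
-4J\bar\sigma\bar\tau-(H+n\alpha\epsilon)\bar\sigma-H\bar\tau,\qquad \bar\sigma=(\sigma+\sigma')/2,\quad\bar\tau=(\tau+\tau')/2 .
\]
The minimum is at all spins $-1$ for $n=0$, and at all spins $+1$ for $n=1$. By bilinearity, every other spin state lies higher by at least
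\[
\Delta=\min(2|H|,\ 4J-|H|,\ \alpha\epsilon-2|H|)>0 .
\]
The two plaquettes of a wall share a spin, so they cannot both be at their minimum. We bound $\|V_0V_1\|$ above by the sum of its entries, which has $32^{L'}$ terms. We bound each $\|V_n\|$ below by its largest single term. This gives $\zeta\le32e^{-\beta\Delta}$, and Theorem 2 applies again. This proves (a).

\subsection{Reduction to free fermions}

Let $H\ge0$ be fixed, with $16J+6H>\epsilon_+$. We show that there is a number $s=O(e^{-8K})$, independent of $\eta$, with the following property. If the scaled field $\xi$ is defined by $\beta\eta=\beta\epsilon_+-s+\xi t$, then for each fixed $\xi$
\begin{equation}
F(\xi):=\frac{\psi(\eta,H)-\psi_0(H)}{t}\ \longrightarrow\ \varphi(\xi):=\frac1\pi\int_0^\pi\max(0,\xi+2\cos k)\,dk. \label{fermion}
\end{equation}

Fix the heights in an $N\times N$ box and put $n_b=|\Delta h_b|$. The spins feel the nonnegative fields $\beta H+gn_b$. We impose plus boundary conditions on them, which changes the logarithm of the spin sum by $O(N)$, and we expand about the all-plus configuration.

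For $H>0$ the polymers are the connected sets of minus spins. One of perimeter $i$ and area $j$ has weight at most $e^{-2Ki-2\beta Hj}$. For $H=0$ we use the Pirogov-Sinai contour representation \cite{fv}. A contour of length $i$ then has weight $e^{-2Ki}Z^-/Z^+$, where $Z^\pm$ are partition functions of the interior region whose spins are reversed. By the Griffiths inequality, $Z^-\le Z^+$ in nonnegative fields.

In both cases the Koteck\'y-Preiss theorem \cite{kp,fv} applies at low temperature, uniformly in the $n_b$. It expresses the logarithm of the polymer partition function as an absolutely convergent sum over clusters. Each term depends only on the $n_b$ enclosed by the cluster. For fixed $i$ and $j$, consider the clusters that enclose a given spin and have total perimeter at least $i$ and total area at least $j$. Their absolute sum is $O(e^{-2Ki-2\beta Hj})$.

In particular, all the clusters enclosing a given spin sum to $O(e^{-8K})$. We may therefore set $n_b=0$ on the vertical bonds, at a cost $O(e^{-8K})$ for each bond that is changed.

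Two horizontal bonds are never Ising neighbors. A cluster enclosing two of them thus has total perimeter at least $8$, and for $H>0$ it has area at least $3$. Such clusters contribute $O(e^{-16K-6\beta H})=o(t)$ per plaquette. The clusters enclosing exactly one horizontal bond $b$ contribute a constant plus $sn_b$, with $s=O(e^{-8K})$.

Altogether, the logarithm of the spin sum is
\[
N^2[\psi_0(H)+o(t)]+(g+s)\sum_{\rm horizontal}n_b+[g+O(e^{-8K})]\sum_{\rm vertical}n_b+O(N).
\]
Up to $o(t)$, the difference $\psi-\psi_0$ therefore lies between the pressures of two RSOS models without spins. In both, $u=0,1,-1$ have weights $1$, $e^{\xi t}$ and $O(t^2)$, while $v=\pm1$ has weight $t[1+o(1)]$.

These models have the symmetries (\ref{sym}), so (\ref{norm}) holds for them, with $3\times3$ matrices $\nu_\ell(v,v')$. Fix $\ell$, and let $\Pi$ project onto the rows with all $u_i\in\{0,1\}$. To first order in $t$, only the field and a single kink contribute:
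\[
\cT_\ell(0,0)=\Pi+t\,\Pi\Big[\xi\sum_iu_i+\sum_i(S_i^+S_{i+1}^-+S_i^-S_{i+1}^+)\Big]\Pi+o(t),
\]
where $S_i^\pm$ raises or lowers $u_i$. The bracket is the open XX chain, a free-fermion system \cite{lsm}. Its largest eigenvalue is
\[
e_\ell=\sum_{j=1}^\ell\max\Big(0,\ \xi+2\cos\frac{\pi j}{\ell+1}\Big),
\]
so $\nu_\ell(0,0)=1+te_\ell+o(t)$.

For general end values, $t^{-(|v|+|v'|)/2}\cT_\ell(v,v')$ converges to the matrix of the transitions within $\{0,1\}^\ell$ that have no interior kink. This matrix has at most one nonzero entry, equal to $1$, in each row and each column, so its norm is at most $1$. Hence $\nu_\ell(v,v')\le r_vr_{v'}$, with $r_0^2=\nu_\ell(0,0)$ and $r_{\pm1}^2=t+o(t)$. The spectral radius of $\nu_\ell$ is at most $\sum_vr_v^2$. For these models (\ref{norm}) now gives
\[
te_\ell+o(t)\le\ell\ln\Lambda\le t(e_\ell+2)+o(t).
\]
We let $T\to0$ and then $\ell\to\infty$. Since $e_\ell/\ell\to\varphi(\xi)$, this proves (\ref{fermion}).

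The function $\varphi$ is continuously differentiable. We have $\varphi'=0$ for $\xi\le-2$ and $\varphi'=1$ for $\xi\ge2$. In between,
\begin{equation}
\xi=-2\cos\pi p,\qquad\varphi'(\xi)=p,\qquad\varphi(\xi)=\frac2\pi\sin\pi p-2p\cos\pi p . \label{param}
\end{equation}
Each $F$ is convex, so its one-sided derivatives converge to $\varphi'$ uniformly on bounded intervals. Since $p(\eta)$ is odd, nondecreasing and at most $1$, no jump of finite size can survive. This proves (b).

\subsection{The common tangent}

In case (c), the hypotheses of Theorem 3 hold at low temperature, with $\theta\to0$. So the edge is sharp. From now on $F$ and $\xi$ are those of (\ref{fermion}) at $H=0$.

Let $\mu$ be an equilibrium state at $(\eta,H)$ with $\Theta\ge1-2\theta$, and let $\xi$ correspond to $\eta$. We apply (\ref{tangent}) with $H'=0$, and use also $|\partial\psi/\partial(\beta H)|\le2$. This gives
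\begin{align}
F(\xi)&=[\psi(\eta,H)-\psi_0(0)]/t+X+o(1), \label{F1}\\
F(\xi')&\ge F(\xi)+(\xi'-\xi)p(\mu)-o(1)\qquad\mbox{for all }\xi'. \label{F2}
\end{align}
If $\xi$ converges as $T\to0$, then (\ref{F2}) shows that every limit point of $p(\mu)$ is the slope of a tangent to $\varphi$ at the limit of $\xi$. So $p(\mu)$ converges to the value of $\varphi'$ there.

At the edge, $\psi(\eta_c,H)=\psi(0,H)=\psi_0(H)+O(t^4)$ by (\ref{flat}). The spontaneous magnetization of the Ising model tends to $1$, so $\psi_0(H)=\psi_0(0)+Xt+o(t)$. The limit state constructed in Sec.~\ref{s:edge} has $\Theta\ge1-2\theta$. Hence (\ref{F1}) gives $F(\xi_c)\to2X$ for the scaled edge field $\xi_c$.

Now $F$ is nondecreasing for $\eta\ge0$, and $\varphi$ is strictly increasing wherever it is positive. Therefore $\xi_c\to\xi_*$, where $\varphi(\xi_*)=2X$. It follows that $p_c$, and the gradient of every covered state at $\eta_c$, tend to $\varphi'(\xi_*)$.

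By (\ref{param}) and $\varphi(2)=2$, this limit is $p_*$. The root of (\ref{law}) is unique because the left side increases strictly from $0$ to $1$. Beyond the edge all ergodic equilibrium states are covered, so the gradient at $\xi_c+\kappa$ tends to $\varphi'(\xi_*+\kappa)$. This is (\ref{beyond}), and Theorem 4 is proved.

The threshold in (a) and (b) has a simple meaning. The smallest vacancy cluster that links two neighboring steps consists of three spins and costs $16J+6H$, whereas a kink costs $\epsilon_+$. The steps bunch completely when the cluster is the cheaper of the two.

When the kink is cheaper, as it is for the couplings of \cite{aay}, the bunch is held together by the adsorption transition. For small $X$, (\ref{law}) gives $p_*\simeq(3X/\pi^2)^{1/3}$. The exponent is that of the phenomenological construction \cite{williams}, and here the amplitude and the full crossover follow from the microscopic model. For $X<1$, (\ref{beyond}) shows that the limiting crystal shape is curved immediately beyond the sharp edge. In this sense the quasi-facet is not a true facet.

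Some limitations should be stated. The constants are far from optimal, and the proofs do not reach the temperatures $\kBT=0.3\epsilon$ to $0.5\epsilon$ studied in \cite{aay}. The tilt is along a lattice axis, as it is there. We have not proved that the height fluctuations of the quasi-facet diverge, nor have we treated the critical point at which the jump disappears.

\end{document}
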